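\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Mcal{{\mathcal M}}
\def\Scal{{\mathcal S}}
\def\Xcal{{\mathcal X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Kappa Classes on Moduli of K3]{Independence of the Kappa Classes\\ on Moduli of K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on the moduli space of K3 surfaces of large degree all relations between kappa classes in codimension at most $15$ come from Grothendieck--Riemann--Roch. For infinitely many degrees this holds in codimension $16$ as well.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the ring generated by the kappa classes of K3 surfaces. Write $\Mcal_{2d}$ for the stack of complex K3 surfaces with a primitive quasi-polarization of degree $2d$, and $\pi\colon\Xcal\to\Mcal_{2d}$ for the universal surface. Let $v$ be the Hodge class, $t_2=c_2(\Omega^1_\pi)$, and $\ell\in CH^1_\QQ(\Xcal)$ the class of the quasi-polarization. The class $\ell$ is determined up to a pull back from the base, and we normalize it by $\pi_*(\ell t_2)=0$. Following Marian, Oprea and Pandharipande \cite{MOP} we put
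$$
\kappa_{a,b}=\pi_*(\ell^a t_2^b)\in CH^{a+2b-2}_\QQ(\Mcal_{2d}).
$$
Thus $\kappa_{0,1}=24$, $\kappa_{2,0}=2d$ and $\kappa_{1,1}=0$. Van der Geer and Katsura \cite{vdGK} treated the classes without $\ell$. They deduced from Grothendieck--Riemann--Roch that $\kappa_{0,b}$ is a multiple of $v^{2b-2}$, and they proved that $v^{17}\neq0$ and $v^{18}=0$. The ring generated by $v$ and all the $\kappa_{a,b}$, which we call the kappa ring, is therefore a quotient of the graded polynomial ring
$$
A=\QQ[\,v,\ \kappa_{a,b}\ :\ a\geq1,\ b\geq 0,\ a+b\geq3\,].
$$
We show that $A\to H^*(\Mcal_{2d},\QQ)$ is injective in codimension $\leq15$ for all sufficiently large $d$, and in codimension $\leq16$ for infinitely many $d$ (Theorem~\ref{main}). This determines the kappa ring in these codimensions, both in the Chow ring and in cohomology.

There is little room beyond this range. Petersen \cite{P} showed that tautological classes of codimension $>17$ vanish in cohomology. A conjecture of Oprea and Pandharipande, see \cite{COP}, says that those of codimension $17$ are multiples of $v^{17}$, which would make $16$ optimal. The main earlier results on the $\kappa_{a,b}$ are upper bounds: they are combinations of Noether--Lefschetz cycles, by Pandharipande--Yin \cite{PY} and, in cohomology, Bergeron--Li \cite{BL}. As for lower bounds, we know only of the non-vanishing of the powers of $v$, applied to smooth K3 bundles in \cite{GKT}, and of divisor calculations such as those in \cite{FR}.

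Our theorem is the analogue of the theorem of Miller \cite{Mi} and Morita \cite{Mo} that the kappa classes of curves of large genus are independent. Their proofs use that the genus may grow, whereas here the fibre and the dimension of the moduli space are fixed. We use flops instead. On a complete family with several line bundles, a kappa number is a piecewise polynomial function of the polarization. Its jump at a suitable wall is an integral over a divisor in the base. Repeating this, we descend along special divisors, as the induction in \cite{vdGK} does, until we reach a number attached to two singular points of type $A$. These local numbers can be computed, and they detect all polynomials.

Our bound on $d$ is not effective. It would be interesting to find the smallest $d$ for which the theorem holds, and to decide whether codimension $16$ can be reached for all large $d$.

\section{The Period Space and Residues}

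From now on cohomology has real coefficients and $P$ is a homogeneous element of $A_\RR$. Let $\Lambda$ be the K3 lattice, of signature $(3,19)$. A root is a vector of square $-2$, and root lattices are negative definite. We write $U$ for the hyperbolic plane.

Consider the pairs $(\Pi,\omega)$, where $\Pi\subset\Lambda_\RR$ is an oriented positive plane and $\omega\in\Pi^\perp$ has square $1$. Put $V=\Pi\oplus\RR\omega$. We fix one of the two components $Y$ of this manifold. Its stabilizer $\Gamma\subset O(\Lambda)$ acts properly and contains the reflections in the roots. The \emph{roots at} a point of $Y$ are those orthogonal to $V$. Each root defines in this way a submanifold of codimension $3$, and these form a locally finite family. Let $Y^\circ$ be the complement of their union. By the Torelli theorem and the surjectivity of the period map \cite[VIII.12, VIII.14]{BHPV}, $Y^\circ$ is a component of the fine moduli space of marked K3 surfaces with a K\"ahler class of square $1$. So it carries a $\Gamma$-equivariant universal family, again denoted by $\pi$. The class $v$ is defined on all of $Y$.

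Suppose that $G\subset\Gamma$ fixes $h\in\Lambda_\RR$. There is a unique $G$-equivariant class $\ell_h$ on the universal family that restricts to $h$ on the fibres and has $\pi_*(\ell_ht_2)=0$. Indeed, the only obstruction to extending $h$ is $d_3h$ in the Leray spectral sequence, and it vanishes because $0=d_3(h\,t_2)=d_3h\cdot t_2$ and $t_2$ is non-zero on the fibres. Substituting $\pi_*(\ell_h^at_2^b)$ for $\kappa_{a,b}$ gives a class
$$
P(h)\in H^{2\deg P}_G(Y^\circ)
$$
that depends polynomially on $h\in\Lambda_\RR^G$.

By a \emph{chain} we mean a sequence of roots $\delta_1,\dots,\delta_r$ consisting of a standard basis of $A_m$ followed by a standard basis of an orthogonal $A_n$, where $m,n\geq0$. Neighbours within either basis have product $1$. We denote a chain and the lattice it spans by the same letter $R$. Suppose that $R$ is primitive in $\Lambda$. Let $Y_R\subset Y$ be the submanifold where $V\perp R$, and let $Y_R^\circ$ be its open subset where all roots lie in $R$. Both are connected.

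Let $R'$ be such a chain with last root $\delta$, and let $R$ be obtained by omitting $\delta$. Then $Y_R^\circ\cup Y_{R'}^\circ$ is open in $Y_R$, and $Y_{R'}^\circ$ is cut out in it transversally by the projection of $\delta$ to the oriented bundle $V$. Integration over the normal spheres gives a residue map
$$
H^i_G(Y_R^\circ)\to H^{i-2}_G(Y_{R'}^\circ)
$$
for any $G$ fixing $R'$ pointwise. It commutes with multiplication by $v$. Starting from $P(h)$ we obtain, for a chain $R$ of length $r$, the iterated residue
$$
P_R(h)\in H_G^{2\deg P-2r}(Y_R^\circ).
$$

We shall be able to ignore roots whose reflections lie in $G$. For configuration spaces this phenomenon is familiar, cf.\ \cite{AB}.

\begin{lemma}\label{extend}
Let a discrete group $G$ act properly on a manifold $Z$. Let $Z^\circ$ be an invariant open subset whose complement has a finite filtration by closed invariant subsets, the successive differences being submanifolds. Suppose that every point of these strata is fixed by an element that reverses the orientation of the normal space. Then $H^*_G(Z)\to H_G^*(Z^\circ)$ is an isomorphism.
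\end{lemma}

\begin{proof}
By the Thom isomorphism, the cohomology with supports in a stratum $\Sigma$ is the equivariant cohomology of $\Sigma$ with values in the orientation sheaf of the normal bundle. The stabilizers are finite, and the sheaf of invariants on $\Sigma/G$ is zero.
\end{proof}

In our applications $Z$ is a submanifold of $Y$, stratified by the rank of a root system $\Phi$ whose reflections belong to $G$. The normal space is $V\otimes\RR\Phi$, on which a reflection has determinant $(-1)^3$.

\section{Localization applied to the Singularity $A_m$}

If the length of $R$ equals the degree of $P$, then $P_R(h)$ is a number. To express it we need some notation. For $s=(s_0,\dots,s_m)\in\RR^{m+1}$ put
$$
\gamma_i=(1,s_i),\qquad p_i=\sum_{j>i}u_j\gamma_j-u_i\sum_{j<i}\gamma_j .
$$
The $p_i$ are pairs of elements of $\RR[u_1,\dots,u_m]/(u_1^2,\dots,u_m^2)$. Let $w=(x,y)$ be a pair of variables. If we append $\tau$ to $s$ and write
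$$
u=u_{m+1},\qquad \gamma=(1,\tau),\qquad g=\gamma_0+\dots+\gamma_m,
$$
then the old $p_i$ are translated by $u\gamma$ and the new one is $-ug$. Since $\partial_\gamma\partial_g=\partial_g\partial_\gamma$ for the directional derivatives, induction on $m$ gives
\begin{equation}\label{cancel}
\sum_i(\partial_{\gamma_i}F)(w+p_i)=\sum_i(\partial_{\gamma_i}F)(w)\qquad\text{for }F\in\RR[x^{\pm1},y].
\end{equation}

For $\nu=(a,b)$ with $a\geq1$, $b\geq0$ and $|\nu|:=a+2b-2\geq1$, let $H_\nu(\tau;w)$ be obtained from
$$
(-1)^{b-1}(\tau x-y)^ax^{2b-2}
$$
by dropping the negative powers of $x$. Put $\mu_\nu(s)=\sum_iH_\nu(s_i;p_i)$.

Finally, let $\widetilde P$ be the polynomial in variables $\mu_\nu$ of degree $|\nu|$ that is obtained from $P$ by setting $v=0$ and
\begin{equation}\label{shift}
\kappa_{a,b}=\sum_{i=0}^a\binom ai\Bigl(-\frac{\mu_{1,1}}{24}\Bigr)^i\mu_{a-i,b}.
\end{equation}
Here $\mu_{2,0}=1$, $\mu_{0,1}=24$, $\mu_{1,0}=0$, and $\mu_{0,b}=0$ for $b\neq1$. Setting $\mu_{1,1}=0$ shows that $\widetilde P\neq0$ unless $v$ divides $P$.

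\begin{proposition}\label{local}
Let $R=A_m\oplus A_n$ be a chain that is primitive in $\Lambda$, let $\deg P=m+n$, and let $h^2=1$. Choose $s\in\RR^{m+1}$ and $s'\in\RR^{n+1}$ with $s_i-s_{i-1}=h\cdot\delta_i$ and $s'_i-s'_{i-1}=h\cdot\delta_{m+i}$. Up to a sign depending only on $m$ and $n$, the number $P_R(h)$ is the coefficient of $u_1\cdots u_m\,u_1'\cdots u_n'$ in $\widetilde P\bigl(\mu(s)+\mu(s')\bigr)$, where $\mu(s')$ is formed with variables $u'_j$.
\end{proposition}

\begin{proof}
We work near a point $(\Pi_0,\omega_0)\in Y_R^\circ$ with $\Pi_0^\perp\cap\Lambda=R$, and recall the description of the universal family there \cite{BR,BW}. Take a marked surface with period $\Pi_0$ on which the $\delta_i$ are smooth rational curves and $\omega_0$ is a limit of K\"ahler classes. Its Kuranishi family, over a small ball $B$, contracts to a deformation of a surface with singular points of types $A_m$ and $A_n$. Near the first one it is given by
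$$
\zeta\zeta'=\prod_{i=0}^m(z-z_i),
$$
with $z_i$ holomorphic on $B$. The differences $z_i-z_{i-1}$, together with those for the second point, are part of a coordinate system. For $i<j$ the root $\delta_{i+1}+\dots+\delta_j$ is of type $(1,1)$ exactly where $z_i=z_j$. Each ordering $\prec$ of the indices gives a simultaneous resolution, with charts
$$
\zeta_i=\zeta\Big/\prod_{j\prec i}(z-z_j),\qquad \zeta_i'=\zeta'\Big/\prod_{j\succ i}(z-z_j),\qquad \zeta_i\zeta_i'=z-z_i.
$$
Choose real functions $r_i$ with $r_i-r_{i-1}=\omega\cdot\delta_i$ and put $q_i=(z_i,r_i)\in\CC\times\RR$. Locally $Y^\circ$ is the set where the $q_i$ are distinct, and likewise for the second point. The universal family is obtained by using any ordering in which $i\prec j$ whenever $z_i=z_j$ and $r_i<r_j$. (The local pieces are the spaces of Gibbons--Hawking \cite{GH} and Kronheimer \cite{K}.)

By definition $P_R(h)$ is, up to a universal sign, the integral of $P(h)$ over a small cycle $C\cong(S^2)^m\times(S^2)^n$. On $C$ each $q_j$ with $j\geq1$ runs over a sphere around $q_0$, with rapidly increasing radii, and similarly for the second point. The class $v$ vanishes on $C$.

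Cut the family over $C$ along small spheres around the singular points. We get two local pieces and an outer piece. The outer piece is a trivial bundle, since it extends over $B$. The boundaries are lens spaces, so on a fibre $h$ is a sum of relative classes on the three pieces. Using the normal vector field along the boundaries, we also write $t_2$ as a sum of three relative Euler classes. Let $L$ be the sum of the constant class on the outer piece and of relative classes on the local pieces, to be specified, so that $L$ restricts to $h$. Then $\pi_*(L^at_2^b)$ is a sum of three terms, and the outer one vanishes in positive degree.

The circle acts on the first local piece, on $\zeta$ and $\zeta'$ by opposite characters. The fixed locus consists of the sections $\sigma_i=\{\zeta_i=\zeta_i'=0\}$. Let $c_{ij}$ be the Chern class of the line bundle whose frame for $j\prec i$ is $z_i-z_j$ times its frame for $i\prec j$. This is a Hopf bundle pulled back by $(q_i-q_j)/|q_i-q_j|$, and $c_{ji}=-c_{ij}$. On $C$ we thus have $c_{ij}=u_j$ for $i<j$, where $u_j$ is a generator of the integral $H^2$ of the $j$-th sphere. The formulas for the charts show that the tangent weights along $\sigma_i$ are $\pm x_i$, with
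$$
x_i=\varepsilon+\sum_{j\neq i}c_{ij}
$$
and $\varepsilon$ the equivariant parameter.

Let $D_j$ be the class of the closure of the divisor $\zeta=z-z_j=0$, taken over the locus where the $z_i$ are distinct. In the $i$-th chart its equation is $z-z_j$, $\zeta_i$ or $1$, according as $j\prec i$, $j=i$ or $j\succ i$. Hence $\sigma_i^*D_i=x_i$ and $\sigma_i^*D_j=-c_{ij}$ for $j\neq i$. The sum of the $D_j$ is $\varepsilon$, and they all have the same restriction to the boundary, as one sees at the centre of $B$. If $\bar s$ is the mean of the $s_j$, the class $\sum s_jD_j-\bar s\varepsilon$ is therefore a relative class. It has degree $s_i-s_{i-1}$ on $\delta_i$, and we take it as the equivariant lift of our part of $L$.

With $w=(\varepsilon,\bar s\varepsilon)$ and $(x_i,y_i)=w+p_i$, this class restricts to $s_ix_i-y_i$ on $\sigma_i$. By the localization formula the piece contributes the value at $\varepsilon=0$ of
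$$
\sum_i(s_ix_i-y_i)^a(-x_i^2)^{b-1}.
$$
For $a,b\geq1$ this is $\mu_{a,b}(s)$. For $b=0$ and $a\geq3$ the terms dropped in $H_\nu$ are $\partial_{\gamma_i}\bigl((-y)^a/x\bigr)$. By \eqref{cancel} they add up to a constant times $\varepsilon^{a-2}$, so we again get $\mu_{a,b}(s)$. For $a=0$ and $b\geq2$ we get zero, by \eqref{cancel} with $F=x^{2b-1}$. The second piece is treated in the same way. Since $\ell_h=L-\pi^*\pi_*(Lt_2)/24$, the normalized classes are given by \eqref{shift}.
\end{proof}

\begin{proposition}\label{detect}
Let $Q\neq0$ be a real polynomial in the $\mu_\nu$, homogeneous of degree $r$. There are $m,n\geq 0$ with $m+n=r$, and vectors $s\in\RR^{m+1}$ and $s'\in\RR^{n+1}$, such that the coefficient of $u_1\cdots u_m\,u'_1\cdots u_n'$ in $Q(\mu(s)+\mu(s'))$ is non-zero.
\end{proposition}

\begin{proof}
Put $T_\nu=\partial/\partial\mu_\nu$, of degree $|\nu|$, and let $\Scal$ be the quotient of $\RR[T_\nu]$ by the annihilator of $Q$. This is a finite-dimensional graded algebra that vanishes above degree $r$. For every non-zero $c\in\Scal_m$ there is a monomial of degree $r-m$ whose product with $c$ is non-zero. Put $H=\sum_\nu T_\nu H_\nu$, and let $E_s(w)\in\Scal[x,y]$ be the coefficient of $u_1\cdots u_m$ in
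$$
\exp\sum_iH(s_i;w+p_i).
$$
Its coefficients have degree $\geq m$, and $E_s(0)\in\Scal_m$. By Taylor's formula we have to find $s$ and $s'$ with $m+n=r$ and $E_s(0)E_{s'}(0)\neq0$.

Appending $\tau$ to $s$ gives
$$
E_{(s,\tau)}=e^{H(\tau;w)}\bigl((\partial_x+\tau\partial_y)E_s-E_s\,\partial_gH(\tau;w)\bigr).
$$
We have $E_s\neq0$ for $m=0$ and $E_s=0$ for $m>r$. Choose $s$ with $E=E_s\neq0$ and $m$ maximal. Then for all $\tau$
\begin{equation}\label{ode}
(\partial_x+\tau\partial_y)E=E\,\partial_gH(\tau;w).
\end{equation}
In particular $\partial_xE=\alpha E$ and $\partial_yE=\beta E$, where $\alpha$ and $\beta$ are the coefficients of $1$ and $\tau$ in $\partial_gH$. These are nilpotent. Integrating, we see that $E$ is the product of $c=E(0)$ and a unit of $\Scal[x,y]$. So $c\neq0$.

We claim that $cT_\nu=0$ for $\nu\neq(1,1)$. By \eqref{ode}, for each $j$ the polynomial $\sum_{|\nu|=j}cT_\nu\,\partial_gH_\nu$ has degree at most $1$ in $\tau$. Now $\partial_gH_\nu$ has degree $a$ in $\tau$, with leading coefficient $\pm(m+1)jx^{j-1}$, and different $\nu$ with $|\nu|=j$ have different $a$. Hence $cT_\nu=0$ for $a\geq2$. We also have $c(\partial_x\beta-\partial_y\alpha)=0$. For $a=1$ we have $H_\nu=\pm(\tau x-y)x^{j-1}$, which contributes
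$$
\pm(m+1)(j^2-1)\,x^{j-2}\,T_\nu
$$
to $\partial_x\beta-\partial_y\alpha$. So $cT_\nu=0$ for $a=1$ and $j>1$, which proves the claim.

It follows that $cT_{1,1}^n\neq0$ for $n=r-m$. Since $\mu_{1,1}(s')=2\sum_ju_j'\sum_{i<j}(s_i'-s_j')$, we find
$$
E_s(0)E_{s'}(0)=c\,T_{1,1}^n\prod_{j=1}^n\Bigl(2\sum_{i<j}(s_i'-s_j')\Bigr).
$$
This is non-zero if $s'$ is strictly decreasing.
\end{proof}

One singular point would not suffice here: $4\mu_{2,1}-\mu_{1,1}^2$ vanishes on $A_2$.

\section{Crossing a Wall}

In this section a \emph{pair} $(N,R)$ is an even lattice $N$ of signature $(1,*)$ and rank at most $18$, together with a chain $R\subset N$ such that $N\to R^\vee$ is onto. The last condition makes $R$ primitive in every integral lattice containing $N$. Put $K=R^\perp\cap N$. The \emph{walls} are the hyperplanes $\eta^\perp\subset K_\RR$ with $\eta\in K^\vee$ and $-2\leq\eta^2<0$. They are locally finite in the set of positive vectors. A vector $\xi\in K_\RR$ of square $1$ is \emph{general} if it lies on no wall. The components of the set of general vectors are the \emph{chambers}.

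Let $\iota\colon N\to\Lambda$ be an isometric embedding, not necessarily primitive. We identify $N$ with its image and let $G_\iota\subset\Gamma$ be its pointwise stabilizer. Let $Y_\iota\subset Y_R$ be the open set where every root lies in $R$ or in $N^\perp$. For $h\in N_\RR$ the class $P_R(h)$ extends uniquely to a class in $H^*_{G_\iota}(Y_\iota)$, by Lemma~\ref{extend}.

For $\xi\in K_\RR$ of square $1$ let $\Omega_\iota$ be the symmetric domain of those $\Pi\perp N$ for which $(\Pi,\xi)\in Y$. If $\xi$ is general, then $(\Pi,\xi)\in Y_\iota$. To see this, decompose a root at $(\Pi,\xi)$ along $R$, $K$ and $N^\perp$. All three components lie in the negative definite space $V^\perp$. The second vanishes because $\xi$ is general. The first then pairs integrally with $N$, so it lies in $R$. As $\Lambda$ is even, either the first or the third is zero. We can thus pull back $P_R(h)$ by $\Pi\mapsto(\Pi,\xi)$ to a class $P_\iota(\xi,h)$ on the orbifold
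$$
S_\iota=[G_\iota\backslash\Omega_\iota],\qquad \dim S_\iota=20-\operatorname{rk}N.
$$

The class $v$ extends to an ample class on the Baily--Borel compactification $S_\iota^*$. Its boundary has dimension at most $1$, so $H^4_c(S_\iota)=H^4(S_\iota^*)$. Hence $v^2$ has a canonical lift $v_c^2$ with compact support. This lift is compatible with the proper maps $S_{\iota'}\to S_\iota$ that arise when $\iota'$ extends $\iota$ to a larger lattice, since these maps extend to the compactifications.

We now fix $\rho\in\{2,3\}$, assume $\deg P=18-\rho$, and consider only pairs with $\operatorname{rk}K=\rho$. Define
$$
I_P(N,R;\xi,h)=\sum_\iota\int_{S_\iota}P_\iota(\xi,h)\,v_c^2,
$$
where the sum is over the finitely many $\Gamma$-orbits of embeddings. This number is linear in $P$ and polynomial in $h\in N_\RR$, and it depends only on the chamber of $\xi$.

\begin{lemma}\label{start}
Let $R=0$. Let $h\in N$ satisfy $h^2=2d>0$ and $h\cdot N=\ZZ$, and suppose that $\xi=h/\sqrt{2d}$ is general. If $P$ vanishes in $H^*(\Mcal_{2d})$, then $I_P(N,0;\xi,h)=0$.
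\end{lemma}

\begin{proof}
Fix $\iota$. Then $h$ is primitive in $\Lambda$. Among the $(\Pi,\omega)\in Y$ with $\Pi\in\Omega_\iota$, consider the open set $Z$ where $\omega\cdot h>0$ and $(\omega\cdot\delta)(h\cdot\delta)>0$ for all roots $\delta\perp\Pi$ with $h\cdot\delta\neq0$. It contains all $(\Pi,\xi)$ and lies in $Y_\iota$. Over $Z\cap Y^\circ$ the class $h$ is a quasi-polarization, so $P(h)$ vanishes in $H^*_{G_\iota}(Z\cap Y^\circ)$. By Lemma~\ref{extend} its extension vanishes on $Z$.
\end{proof}

Let $(N',R')$ be a pair with $R'\neq 0$, let $\delta$ be the last root of $R'$, and let $R$ be the rest of the chain. A vector $\psi\in N'^\vee$ with $\psi\cdot R=0$ and $\psi\cdot\delta=1$ defines a sublattice $N=\psi^\perp\cap N'$, and $N'=N\oplus\ZZ\delta$ as groups.

\begin{proposition}\label{cross}
Suppose that $\psi^2<-2$ and that $N\to R'^\vee$ is onto. Let $\xi_0\in N_\RR\cap R'^\perp$ be general for $(N',R')$ and lie on no wall of $(N,R)$ other than $N_\RR\cap R'^\perp$. Let $\xi_+$ and $\xi_-$ be nearby general vectors for $(N,R)$ on the two sides of this wall. Then for $h\in N_\RR$
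$$
I_P(N,R;\xi_+,h)-I_P(N,R;\xi_-,h)=\pm I_P(N',R';\xi_0,h).
$$
\end{proposition}

\begin{proof}
The component of $\delta$ orthogonal to $N$ is $\theta=\psi/\psi^2$, and $-1/2<\theta^2<0$. Fix an embedding $\iota$ of $N$. Its extensions $\iota'$ to $N'$ correspond to the roots $\tilde\delta\in\Lambda$ that define the same linear form on $N$ as $\delta$. Each gives a smooth divisor $\Omega_{\iota'}\subset\Omega_\iota$. These divisors are disjoint: at a common point, the difference of two such roots would be a vector of $\Lambda$ of negative square $\geq4\theta^2>-2$.

Let $\alpha$ be a root at $(\Pi,\xi_0)$, with $\Pi\in\Omega_\iota$. By the choice of $\xi_0$, its component along $K$ is proportional to that of $\delta$. So the linear form of $\alpha$ on $N$ is that of a vector $\beta\in R'_\QQ$, and $\beta\in R'$ because $N\to R'^\vee$ is onto. Write $\beta=\beta_0+c\delta$ with $\beta_0\in R$. If $c=0$, then $\alpha$ lies in $R$ or in $N^\perp$, as before. Suppose that $c\neq0$. The projection of $\delta$ to $R^\perp$ has square less than $-1$, so $c^2<|\beta^2|$. The projection of $\alpha$ to $N_\QQ$ is $\beta-c\theta$, and its square is $\geq-2$. Therefore
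$$
2\geq|\beta^2|-c^2|\theta^2|>|\beta^2|/2 .
$$
Thus $\beta$ is a root and $c=\pm1$. Then $\tilde\delta=c(\alpha-\beta_0)$ is a root defining an extension $\iota'$, with $\Pi\in\Omega_{\iota'}$ and $\alpha\in\iota'(R')$. At such a point a root in $N^\perp$ has product of absolute value at most $\sqrt{2|\theta^2|}<1$ with $\tilde\delta$, so it is orthogonal to $\iota'(N')$.

Choose a short path $\xi_t$, $t\in[-1,1]$, from $\xi_-$ to $\xi_+$ that crosses the wall transversally at $t=0$. We have shown that the map $(\Pi,t)\mapsto(\Pi,\xi_t)$ sends each $\Omega_{\iota'}\times\{0\}$ into $Y_{\iota'}$, and the complement of their union into $Y_\iota$. Inside $Y_R$ it is transversal to $Y_{\iota'}$, because the projection of $\tilde\delta$ to $V$ consists of an equation of the divisor $\Omega_{\iota'}$ and the function $\delta\cdot\xi_t$. This also shows that the orientations compare in the same way for all $\iota'$.

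The union $Y_\iota\cup Y_{\iota'}$ is open in $Y_R$. The residue along $Y_{\iota'}$ of the extension of $P_R(h)$ restricts to $P_{R'}(h)$ on $Y_{R'}^\circ$, so it is the extension of $P_{R'}(h)$. Pulling back, we get a class on the complement of $\coprod S_{\iota'}\times\{0\}$ in $S_\iota\times[-1,1]$ with residues $\pm P_{\iota'}(\xi_0,h)$. Here $\iota'$ runs over the $G_\iota$-orbits of extensions. The difference of the restrictions of such a class to the two ends is the Gysin image of its residue. So
$$
P_\iota(\xi_+,h)-P_\iota(\xi_-,h)=\pm\sum_{\iota'}(S_{\iota'}\to S_\iota)_*P_{\iota'}(\xi_0,h).
$$
Now multiply by $v_c^2$, integrate, and sum over $\iota$.
\end{proof}

The lattices with $R=0$ will have to represent $2d$, so we restrict the class of pairs. Fix an even integer $q>0$. We call $(N,R)$ \emph{admissible} in the following cases.
\begin{itemize}
\item $\rho=3$: there is an $f\in N$ with $f^2=0$ and $f\cdot N=\ZZ$ such that $\ZZ f\oplus R$ is primitive in $N$.
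\item $\rho=2$: the group $N^\vee/N$ is cyclic. If $R=0$ we also require that $-\det N$ is prime to $q$ and not a square.
\end{itemize}

\begin{lemma}\label{hyper}
Let $(N',R')$ be admissible with $R'\neq0$, and fix one of its chambers. There are infinitely many $\psi$ as above such that $\psi^2<-2$, the map $N\to R'^\vee$ is onto, $(N,R)$ is admissible, and $N_\RR$ meets the chamber.
\end{lemma}

\begin{proof}
If $\rho=3$ we also impose $\psi\cdot f=0$. In both cases the $\psi$ then form an affine lattice of rank $2$. We first consider the conditions modulo a prime $p$.

The map $R'/p\to N'^\vee/p$ is injective, and $N\to R'^\vee$ is onto modulo $p$ unless $\psi$ is the image of some $\beta\in R'/p$. Such a $\beta$ has $\beta\cdot R=0$ and $\beta\cdot\delta=1$. Its component in the summand $A_{j+1}$ containing $\delta$ is then unique, because $A_{j+1}\to A_j^\vee$ is onto. Its other component lies in the radical of the other summand, which has dimension at most $1$. So at most $p$ classes of $\psi$ are excluded. For almost all $p$ only the reduction of one fixed rational point can be excluded.

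If $\rho=3$ we also need $f\cdot N=\ZZ$, which means that $\psi$ is not a multiple of $f$ in $N'^\vee/p$. This excludes at most one more class, for almost all $p$ the reduction of a fixed rational point. As $p+1<p^2$, some class remains.

Let $\rho=2$. If $p\nmid\det N'$, the radical of $N/p$ has dimension at most $1$ for every $\psi$. If $p\mid\det N'$, the radical of $N'/p$ is a line not contained in $R'/p$, and we require $\psi$ to be non-zero on it. Then $\psi$ is not excluded and $p\nmid\det N$. Thus $N^\vee/N$ is cyclic. Suppose moreover that $R=0$ and $p\nmid\det N'$. Then $p$ is odd, as $N'$ is even of rank $3$. The allowed classes are $\psi=-\delta/2+\psi'$ with $\psi'$ a non-zero vector in the non-degenerate plane $\delta^\perp$. On them $\psi^2$ takes every value other than $-1/2$. Since $\det N=\psi^2\det N'$, we can make $\det N$ prime to $q$, and $-\det N$ a non-residue modulo one further large prime.

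We have prescribed $\psi$ modulo finitely many primes, and modulo the others it must avoid the reductions of at most two rational points. By the usual sieve for coprime pairs of integers, the solutions have positive density in every open cone. Take $\xi$ in the chamber. There is a non-zero real vector $\chi$ orthogonal to $R'$ and $\xi$, and also to $f$ if $\rho=3$. It has $\chi^2<0$. If $\psi$ is a large solution with direction close to $\chi$, then $\psi^2<-2$, and $\psi^\perp\cap R'^\perp$ passes close to $\xi$.
\end{proof}

\begin{proposition}\label{span}
If $P\neq0$, there are an admissible pair $(N,0)$ and a general $\xi\in N_\RR$ with $I_P(N,0;\xi,\xi)\neq0$.
\end{proposition}

\begin{proof}
Suppose not. We claim that $I_P(N,R;\xi,h)=0$ for all admissible pairs, all general $\xi$ and all $h\in N_\RR$ with $h^2=1$. For $R=0$ and a fixed chamber, this polynomial in $h$ vanishes on the chamber, hence on the irreducible quadric $h^2=1$. Now proceed by induction on the length of the chain. Given $(N',R')$ and a chamber, take $N$ as in Lemma~\ref{hyper}. The intersection of $N_\RR$ with the chamber contains a point $\xi_0$ as in Proposition~\ref{cross}. So for $\xi$ in the chamber, $I_P(N',R';\xi,h)$ vanishes on the section of the quadric by $N_\RR$. There are infinitely many such hyperplanes, and the claim follows.

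Write $P=v^{18-\rho-r}P'$, with $P'$ of degree $r$ and not divisible by $v$. Apply Proposition~\ref{detect} to $\widetilde{P'}$ to obtain $m$, $n$, $s$ and $s'$. Let $N$ be the lattice with basis
$$
f,\ e_1,\ \dots,\ e_{r+\rho-1},
$$
where $f^2=0$, $e_i^2=-2$, neighbours in the list have product $1$, and all other products vanish. It is isomorphic to $U\oplus A_{r+\rho-2}\subset U\oplus A_{16}$. The latter lattice has rank $18$ and cyclic discriminant group, so it embeds in $\Lambda$ by \cite[Cor.~1.12.3]{N}. Let $R$ be the chain $e_1,\dots,e_{r+1}$ with $e_{m+1}$ omitted. The matrix of products of $f,e_1,\dots,e_r$ with $e_1,\dots,e_{r+1}$ is unitriangular, so $N\to R^\vee$ is onto. Hence $(N,R)$ is admissible if $r\geq1$. If $r=0$ we use instead an admissible sublattice, given by Lemma~\ref{hyper}, of the lattice for $r=1$.

Choose $h\in N_\RR$ of square $1$ whose products with the roots of $R$ are prescribed by $s$ and $s'$. This is possible because $K$ contains positive vectors. By Proposition~\ref{local}, $P'_R(h)$ is a non-zero number, and it is the same for all embeddings $\iota$. Therefore
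$$
I_P(N,R;\xi,h)=P'_R(h)\sum_\iota\int_{S_\iota}v^{\dim S_\iota-2}\,v_c^2 .
$$
The sum is non-empty and its terms are positive, since $v$ is ample. This contradicts the claim.
\end{proof}

\section{Independence of the Kappa Classes}

It remains to find polarizations of one and the same degree in prescribed directions. By a cone in $N$ we mean a non-empty open cone of positive vectors in $N_\RR$.

\begin{lemma}\label{represent}
Let $(N_i,0)$ be finitely many admissible pairs, and let $C_i$ be a cone in $N_i$. Consider the $d$ for which every $C_i$ contains a vector $h_i\in N_i$ with $h_i^2=2d$ and $h_i\cdot N_i=\ZZ$. If $\rho=3$, all sufficiently large $d$ occur. If $\rho=2$ and the determinants of the $N_i$ are pairwise coprime, infinitely many $d$ occur.
\end{lemma}

\begin{proof}
Let $\rho=3$. It suffices to treat one lattice, and admissibility gives $N\cong U\oplus\langle-2n\rangle$. We identify $N$ with the lattice of matrices
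$$
h=\begin{pmatrix}nz&y\\-nx&-nz\end{pmatrix},\qquad x,y,z\in\ZZ,
$$
with square $2\det(h)/n$. The group $K_0(n)\subset GL_2(\widehat\ZZ)$ of matrices that are upper triangular modulo $n$ acts isometrically on $N\otimes\widehat\ZZ$ by conjugation. Taking fixed points identifies the positive lines with the upper half plane. The vector $h_0$ with $(x,y,z)=(1,d,0)$ has square $2d$ and $h_0\cdot N=\ZZ$. It defines the CM point $i\sqrt{d/n}$ of $Y_0(n)$. Write a finite id\`ele of the field $\QQ[h_0]$ as $\gamma k$ with $\gamma\in GL_2(\QQ)^+$ and $k\in K_0(n)$. It moves this point to the one defined by $\gamma^{-1}h_0\gamma=kh_0k^{-1}$, a vector of $N$ with the same two properties. By Duke's theorem \cite{D}, in the form \cite[Thm.~4.6]{ELMV}, such orbits of CM points become equidistributed in $Y_0(n)$ as the discriminant tends to $-\infty$. So for large $d$ the orbit meets the image of the given cone, and a conjugate under $\Gamma_0(n)$ of one of its vectors lies in the cone up to sign.

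Let $\rho=2$. The binary forms $Q_i(h)=h^2/2$ are primitive, and their discriminants $\Delta_i$ are odd, pairwise coprime non-squares. So $N_i$ is an invertible module over the real quadratic order $O_i$ of discriminant $\Delta_i$. The narrow ring class field of $O_i$ is Galois over $\QQ$ and unramified at the primes not dividing $\Delta_i$. These fields are therefore linearly disjoint. By Chebotarev's theorem there is a prime $p_0\nmid\prod\Delta_i$ with $p_0=Q_i(h_i^0)$ for suitable $h_i^0\in N_i$. There are also infinitely many primes $p\nmid p_0\prod\Delta_i$ such that $p=\alpha_{i,p}\bar\alpha_{i,p}$ for every $i$, with $\alpha_{i,p}\in O_i$ totally positive.

The positive lines of $N_{i,\RR}$ modulo the totally positive units of $O_i$ form a circle. Multiplication by $\alpha_{i,p}$ rotates it by an irrational fraction of a turn, because no power of $\alpha_{i,p}/\bar\alpha_{i,p}$ is a unit. The conjugate rotates it in the opposite sense. Take a large integer $M$. For each $i$ choose $M$ new primes $p$, with exponents $e_p>0$ such that $\alpha_{i,p}^{e_p}$ rotates the $i$-th circle by $1/(2M)$ of a turn, up to an error less than $1/M^2$. Put $d=p_0\prod p^{e_p}$, the product being over all chosen primes.

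Multiply $h_i^0$, for each chosen $p$, by either $\alpha_{i,p}^{e_p}$ or its conjugate. The resulting vectors are primitive and have $Q_i=d$. They come within $3/M$ of a turn of every point of the $i$-th circle. For large $M$ one of them therefore lies in $C_i$, up to a unit. It satisfies $h_i\cdot N_i=\ZZ$, because it is primitive and $2d$ is prime to $\Delta_i$.
\end{proof}

\begin{theorem}\label{main}
For all sufficiently large $d$ the homomorphism
$$
\QQ[\,v,\ \kappa_{a,b}\ :\ a\geq1,\ b\geq0,\ a+b\geq3\,]\longrightarrow H^*(\Mcal_{2d},\QQ)
$$
is injective in codimension $\leq15$. For infinitely many $d$ it is injective in codimension $\leq16$.
\end{theorem}

\begin{proof}
Take $\rho=3$ for the first statement and $\rho=2$ for the second. We may multiply a relation by a power of $v$, so it suffices to treat the part $W$ of $A_\RR$ of degree $18-\rho$.

By Proposition~\ref{span} we can successively choose admissible pairs $(N_i,0)$ and general vectors $\xi_i$ such that the linear forms $P\mapsto I_P(N_i,0;\xi_i,\xi_i)$ are a basis of the dual of $W$. For $\rho=2$ we take $q$ at each step to be twice the product of the previous $|\det N_i|$, so that the determinants are pairwise coprime. The linear forms vary continuously with $\xi_i$ in its chamber. So they remain a basis when each $\xi_i$ moves among the vectors of square $1$ in a small cone $C_i$.

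Take $d$ and $h_i\in C_i$ as in Lemma~\ref{represent}, and replace $\xi_i$ by $h_i/\sqrt{2d}$. Suppose that $P\in W$ vanishes on $\Mcal_{2d}$. Let $P^*$ be obtained from $P$ by multiplying each $\kappa_{a,b}$ by $(2d)^{a/2}$. By Lemma~\ref{start},
$$
I_{P^*}(N_i,0;\xi_i,\xi_i)=I_P(N_i,0;\xi_i,h_i)=0
$$
for all $i$. Hence $P^*=0$, and so $P=0$.
\end{proof}

The kappa ring is a quotient of $A$ by \cite{vdGK}, and $A$ has $\lfloor(j+3)/2\rfloor$ generators of degree $j$. This gives the structure of the kappa ring in our range.

\begin{corollary}
For all sufficiently large $d$ and all $k\leq15$, the part of codimension $k$ of the kappa ring in $CH^*_\QQ(\Mcal_{2d})$ injects into cohomology. Its dimension is the coefficient of $t^k$ in
$$
\prod_{j\geq1}(1-t^j)^{-\lfloor(j+3)/2\rfloor}=1+2t+5t^2+11t^3+23t^4+\cdots .
$$
For infinitely many $d$ the same holds for $k=16$.
\end{corollary}

\begin{thebibliography}{99}

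\bibitem{AB} M.\ Atiyah, R.\ Bielawski: Nahm's equations, configuration spaces and flag manifolds. \emph{Bull.\ Braz.\ Math.\ Soc.} {\bf 33} (2002).

\bibitem{BHPV} W.\ Barth, K.\ Hulek, C.\ Peters, A.\ Van de Ven: \emph{Compact complex surfaces.} Second edition, Springer, 2004.

\bibitem{BL} N.\ Bergeron, Z.\ Li: Tautological classes on moduli spaces of hyper-K\"ahler manifolds. \emph{Duke Math.\ J.} {\bf 168} (2019).

\bibitem{BR} D.\ Burns, M.\ Rapoport: On the Torelli problem for k\"ahlerian K-3 surfaces. \emph{Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.} {\bf 8} (1975).

\bibitem{BW} D.\ Burns, J.\ Wahl: Local contributions to global deformations of surfaces. \emph{Invent.\ Math.} {\bf 26} (1974).

\bibitem{COP} S.\ Canning, D.\ Oprea, R.\ Pandharipande: The Chow ring of the moduli space of degree 2 quasi-polarized K3 surfaces. Preprint, 2023.

\bibitem{D} W.\ Duke: Hyperbolic distribution problems and half-integral weight Maass forms. \emph{Invent.\ Math.} {\bf 92} (1988).

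\bibitem{ELMV} M.\ Einsiedler, E.\ Lindenstrauss, Ph.\ Michel, A.\ Venkatesh: Distribution of periodic torus orbits and Duke's theorem for cubic fields. \emph{Ann.\ of Math.} {\bf 173} (2011).

\bibitem{FR} G.\ Farkas, R.\ Rim\'anyi: Quadric rank loci on moduli of curves and K3 surfaces. \emph{Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.} {\bf 53} (2020).

\bibitem{vdGK} G.\ van der Geer, T.\ Katsura: Note on tautological classes of moduli of K3 surfaces. \emph{Mosc.\ Math.\ J.} {\bf 5} (2005); arXiv:math/0505211.

\bibitem{GKT} J.\ Giansiracusa, A.\ Kupers, B.\ Tshishiku: Characteristic classes of bundles of K3 manifolds and the Nielsen realization problem. \emph{Tunis.\ J.\ Math.} {\bf 3} (2021); arXiv:1907.07782.

\bibitem{GH} G.\ Gibbons, S.\ Hawking: Gravitational multi-instantons. \emph{Phys.\ Lett.\ B} {\bf 78} (1978).

\bibitem{K} P.\ Kronheimer: The construction of ALE spaces as hyper-K\"ahler quotients. \emph{J.\ Differential Geom.} {\bf 29} (1989).

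\bibitem{MOP} A.\ Marian, D.\ Oprea, R.\ Pandharipande: Segre classes and Hilbert schemes of points. \emph{Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.} {\bf 50} (2017).

\bibitem{Mi} E.\ Miller: The homology of the mapping class group. \emph{J.\ Differential Geom.} {\bf 24} (1986).

\bibitem{Mo} S.\ Morita: Characteristic classes of surface bundles. \emph{Invent.\ Math.} {\bf 90} (1987).

\bibitem{N} V.\ Nikulin: Integral symmetric bilinear forms and some of their applications. \emph{Math.\ USSR Izv.} {\bf 14} (1980).

\bibitem{PY} R.\ Pandharipande, Q.\ Yin: Relations in the tautological ring of the moduli space of K3 surfaces. \emph{J.\ Eur.\ Math.\ Soc.} {\bf 22} (2020); arXiv:1607.08758.

\bibitem{P} D.\ Petersen: A vanishing result for tautological classes on the moduli of K3 surfaces. \emph{Amer.\ J.\ Math.} {\bf 141} (2019).

\end{thebibliography}

\end{document}
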